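\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Eb}{\mathcal{E}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}

\begin{document}
\title{Edge-State Quantization up to the Band Edges for Spinor Condensates on a 2D Lattice in a Harmonic Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polar spin-one condensate screens a harmonic trap and thereby exposes the topological edge states of its spin waves. In this Letter, we determine these states for the Kane--Mele strip within Bogoliubov theory, keeping the curvature of the trap, the spin interaction and the self-consistent boundary layer of the condensate. For shallow traps we prove a counting law that locates the edge levels to a vanishing fraction of their spacing, including the levels that emerge from the bulk band. It adds two terms to the known dispersion: a curvature shift, which can exceed the spacing by an arbitrary factor, and a universal reflection phase fixed by the second Painlev\'e equation. The law also reveals a second family of edge states below the upper band. Without spin interaction, this family exists precisely when the band is heavier than the condensate, and it then forms a geometric tower. In the same case we prove that the chiral edge states survive in arbitrarily steep traps.
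\end{abstract}
\maketitle

Ultracold atoms can now be loaded into topological bands, with the Hofstadter \cite{aidelsburger,miyake} and Haldane \cite{jotzu} models as the leading examples. Chiral motion along a boundary has been imaged directly, both in a driven honeycomb lattice \cite{braun} and in a rotating condensate \cite{yao}. These experiments use walls written with light, and they find that the edge motion depends on the steepness of the wall. Since the usual confinement of an atomic gas is harmonic, it is important to know exactly which edge states such a trap supports.

For free particles, a smooth trap replaces the few edge branches of a sharp boundary by many \cite{stanescu,buchhold}. Their number has a rigorous lower bound: a prescribed wall that rises by at most $\gamma$ per cell puts at least one level in every interval of width $\gamma$ of the first gap \cite{gomez}. In a scalar condensate the gap is hard to see, because it moves with the local density \cite{furukawa}. Galilo, Lee and Barnett (GLB) showed that the spin waves of a polar condensate avoid this problem \cite{glb}. The density interaction flattens the potential inside the cloud, and edge states appear just outside it.

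GLB derived the edge dispersion for $\gamma$ much smaller than the gap, with the trap linearized and the spin interaction neglected. They observed that their formula fails near the bulk band, and suggested matching at the Thomas--Fermi radius and keeping higher derivatives of the trap. At that radius the condensate has a boundary layer governed by the second Painlev\'e equation \cite{dalfovo,gp,karali}. The scattering of density waves from this layer has been studied for a continuum gas \cite{diallo,henkel}. To our knowledge, its effect on the edge states of a Bloch band has not.

In this Letter, we solve the edge problem with the boundary layer, the trap curvature and the spin interaction all included. The central result is an exact count of the spin waves below a given energy, valid for small $\gamma$. It yields the chiral levels with an error $o(\gamma)$ and shows that the gap can contain a second, nontopological family of states. For vanishing spin interaction, we also remove the requirement \cite{glb} that the gap exceed $\gamma$. The main text gives the physical argument and the precise statements. The proofs are in the Supplemental Material.

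We use the spin-one Kane--Mele model of Ref.~\cite{glb},
\begin{align}
\hat H={}&-w\sum_{\langle jj'\rangle}\hat{\bm\Psi}_j^\dagger\hat{\bm\Psi}_{j'}
+i\lambda\sum_{\langle\langle jj'\rangle\rangle}\sigma_{jj'}\hat{\bm\Psi}_j^\dagger S_z\hat{\bm\Psi}_{j'}\nonumber\\
&+\sum_j\Big[\frac U2\hat\rho_j^2+\frac{U_S}{2}\hat{\bf S}_j^2
+q_Z\hat{\bm\Psi}_j^\dagger S_z^2\hat{\bm\Psi}_j\nonumber\\
&\qquad\quad+\big(3w-b(x_j)\big)\hat\rho_j\Big],
\end{align}
with $w,U>0$, $\lambda\neq0$ and $\sigma_{jj'}=\pm1$ for left and right turns. The strip is periodic along its zigzag direction, with wave number $k$. Lengths are measured in units of the row spacing, so that the $A$ and $B$ sites lie at $x_0+n$ and $x_0+n+\frac13$. The trap enters through $b(x)=\mu-\kappa x^2/2$, where $\mu$ is counted from the bottom of the spin-0 band. The Thomas--Fermi radius is $R=\sqrt{2\mu/\kappa}$, and the slope of the trap there is $\gamma=\kappa R$. We write $g=U_S/U$ and assume $g\ge-\frac12$.

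In the polar state only the spin-0 component is condensed. Its amplitude $u_j=\sqrt{U\bar\rho_j}>0$ obeys the Gross--Pitaevskii equation, which also defines the screened potential $W$:
\begin{equation}\label{GP}
W_j\equiv u_j^2-b(x_j)=\frac{w}{u_j}\sum_{j'\sim j}(u_{j'}-u_j).
\end{equation}
The sum runs over nearest neighbors. The spin-0 band has the form $D\varphi^2$ near its bottom, where $\varphi$ is the transverse momentum and $D=w/3$.

We begin with shallow traps, meaning $\gamma\to0$ with $\mu$ and all couplings fixed. The boundary layer then has width and energy
\begin{equation}
\xi=(D/\gamma)^{1/3},\qquad \Eb=\gamma\xi=(D\gamma^2)^{1/3}.
\end{equation}
Let $\nu(y)$ be the Hastings--McLeod solution \cite{hm} of $\nu''=y\nu+\nu^3$, which decays as $y\to+\infty$ and behaves as $\sqrt{-y}$ as $y\to-\infty$. We show that, uniformly on the whole lattice,
\begin{equation}\label{screen}
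W_j=\Eb\big[Y_j+\nu^2(Y_j)\big]+O(\gamma^{4/3}),\quad Y_j=-\frac{b(x_j)}{\Eb}.
\end{equation}
This is a lattice counterpart of the continuum result of Ref.~\cite{gp}. The error is smaller than the spacing of the edge levels, which is of order $\gamma$. The layer energy $\Eb$ is much larger than that spacing, so the layer affects many levels.

We now consider the spin waves. Time reversal relates spin $+1$ at $k$ to spin $-1$ at $-k$. Their energies $E>0$ solve $\mathcal H\Phi=E\Sigma_z\Phi$, where $\Sigma_z={\rm diag}(1,-1)$ and
\begin{equation}\label{BdG}
\mathcal H=\begin{pmatrix}h+\Delta&\Delta\\ \Delta&h+\Delta\end{pmatrix},\quad
h=H_k+W,\quad \Delta=gu^2 .
\end{equation}
Here $H_k$ is the Haldane Hamiltonian of the spin-$1$ component, shifted by $3w+q_Z$. At fixed $k$ it has two bands $\varepsilon_\pm(\varphi)$, with inner edges $\varepsilon_v=\max\varepsilon_-$ and $\varepsilon_c=\min\varepsilon_+$. Both edges are reached at the same $n_v=1$ or $2$ momenta $\varphi_v$, which we call valleys. Near a valley,
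\begin{equation}
\varepsilon_v-\varepsilon_-=\varepsilon_+-\varepsilon_c\simeq rD(\varphi-\varphi_v)^2 .
\end{equation}
Thus $r$ is the condensate mass divided by the band mass. We exclude the two values of $k$ at which $r=0$.

The pairing term narrows the gap that is common to all points of the cloud. Its limits are
\begin{equation}
E_-=\sqrt{\varepsilon_v(\varepsilon_v+2g_+\mu)},\quad
E_+=\sqrt{\varepsilon_c(\varepsilon_c-2g_-\mu)},
\end{equation}
with $g_\pm=\max(\pm g,0)$. We assume that this gap is open, $E_-<E_+$, and that the polar state is stable, $\min\varepsilon_->2g_-\mu$.

A spin wave of the lower band can be lifted into the gap by the trap. It then performs Bloch oscillations outside the cloud, at a distance
\begin{equation}\label{orbit}
x(\varphi)=\sqrt{2\,[\mu+E-\varepsilon_-(\varphi)]/\kappa}
\end{equation}
from the center. Semiclassically, the average $\bar x$ of this distance over $\varphi$ equals $|X|$ for a Wannier center $X\in\mathbb Z+\theta_k$. The offset is
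\begin{equation}
\theta_k=x_0+\frac1{2\pi}\int_0^{2\pi}\!\Big(A+\frac{1-Z}{6}\Big)d\varphi ,
\end{equation}
where $A=i\bm\phi^\dagger\partial_\varphi\bm\phi$ and $Z=\bm\phi^\dagger\sigma_z\bm\phi$ are formed from the lower-band Bloch vector $\bm\phi$.

The orbit comes closest to the cloud when $\varphi$ passes a valley. If $z=(E-\varepsilon_v)/\Eb$ is of order one, it enters the boundary layer. In the variable $y=(|x|-R)/\xi$, the envelope of the wave then obeys
\begin{equation}\label{layer}
rf''+\big[y+q(y)-z\big]f=0,\qquad q=(1+g)\nu^2 .
\end{equation}
For $g<0$, or for $g=0$ and $z>0$, one solution decays into the cloud. Far outside it takes the form
\begin{equation}\label{phase}
f\propto\cos\Theta\,\Ai(\zeta)+\sin\Theta\,\Bi(\zeta),\quad \zeta=\frac{z-y}{r^{1/3}} .
\end{equation}
This defines a reflection phase $\Theta(z)$, whose branch is fixed by continuity from $\Theta=0$ at $q=0$. It depends only on $z$, $r$ and $g$, is positive, and vanishes as $z\to\infty$. For $g>0$, energies in the gap keep the orbit far from the layer, and we set $\Theta=0$. Each reflection contributes $2\Theta$ to the phase of an orbit, so the quantized variable is
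\begin{equation}\label{X}
\Xc(E)=\bar x(E)-\frac{n_v}{\pi}\,\Theta(z).
\end{equation}

The upper band can also contribute. For $g\ge0$, its envelope in the layer is governed by
\begin{equation}\label{L}
\mathcal L=-r\,\partial_y^2+y+(1+g)\nu^2(y).
\end{equation}
Let $\mathcal N(z')$ be the number of eigenvalues of $\mathcal L$ below $z'=(E-\varepsilon_c)/\Eb$. For $g<0$ we set $\mathcal N=0$.

We can now state the main result. Fix any $\delta>0$ and $K>0$, and let $E$ range over
\begin{equation}\label{window}
\begin{aligned}
\varepsilon_v-K\Eb&\le E\le E_+-\delta &&(g<0),\\
\varepsilon_v+\delta\Eb&\le E\le \varepsilon_c-\delta\Eb &&(g=0),\\
E_-+\delta&\le E\le\varepsilon_c+K\Eb &&(g>0).
\end{aligned}
\end{equation}
Then, for all sufficiently small $\gamma$, the number of solutions of Eq.~(\ref{BdG}) with energy below $E$ is exactly
\begin{equation}\label{count}
\boxed{\begin{aligned}
N(E)={}&\#\{X\in\mathbb Z+\theta_k:\ |X|<\Xc(E)\}\\
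&+2n_v\,\mathcal N(z')
\end{aligned}}
\end{equation}
provided $E$ is not close to a step of the right-hand side. Precisely, $\Xc(E)$ must be at least $\delta$ away from every $|X|$ and, for $g\ge0$, $z'$ must be at least $\delta$ away from the spectrum of $\mathcal L$. The threshold on $\gamma$ does not depend on $E$.

Since $\delta$ is arbitrary, Eq.~(\ref{count}) locates the levels and also shows that there are no others. Away from the steps of $\mathcal N$, there is one level for each Wannier center, and it satisfies $\Xc(E)=|X|+o(1)$. Squaring this condition gives the dispersion
\begin{align}\label{disp}
E={}&\frac{\kappa X^2}{2}-\mu+\bar\varepsilon_-
+{\rm Var}\sqrt{\mu+E-\varepsilon_-}\nonumber\\
&+\frac{n_v}{\pi}\,\kappa|X|\,\Theta(z)+o(\gamma),
\end{align}
where the mean and variance are taken over $\varphi$. As $k$ crosses the Brillouin zone, $\theta_k$ advances by the Chern number $\mathcal C$. The ladder on each edge therefore moves by $|\mathcal C|$ rungs, in opposite directions on the two edges.

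The first three terms of Eq.~(\ref{disp}) are the GLB formula, which extends the Wannier--Stark result of Ref.~\cite{lee}. The fourth is the curvature shift. It stays finite as $\gamma\to0$, so omitting it misplaces a level by a number of spacings of order $1/\gamma$. For the parameters of Ref.~\cite{glb} it is at most about $0.03w$, against $\gamma\approx0.5w$, which is consistent with the agreement reported there. The fifth term describes the departure near the band. It moves about $\xi$ levels on each edge by a finite fraction of their spacing or more. With $\Theta=0$, our rule has the Bohr--Sommerfeld form with a Berry phase \cite{sundaram}, as expected when the trap is viewed as a kinetic energy in momentum space \cite{price}. The reflection phase, the second term of Eq.~(\ref{count}), and the proof for the self-consistent problem are new.

The second term describes states with energies $\varepsilon_c+\Eb z_j+o(\Eb)$, where the $z_j$ are the eigenvalues of $\mathcal L$. Those with $z_j<0$ lie in the gap. They arise because the screening overshoots: $y+\nu^2\simeq-1/(4y^2)$ inside the cloud. For the mass of the condensate, this is exactly the critical strength of an inverse-square attraction. If $r\ge1$, then $\mathcal L\ge0$ and no such state exists. If $r<1$ and $g=0$, then $\mathcal L$ has infinitely many, with
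\begin{equation}\label{tower}
\frac{z_{j+1}}{z_j}\to e^{-2\pi/s},\qquad s=\frac12\sqrt{\frac1r-1}.
\end{equation}
This is the discrete scaling familiar from the Efimov effect \cite{case,efimov}. Any fixed member of the tower appears once $\gamma$ is small enough. A small $g>0$ truncates the tower to $(s/3\pi)\ln(1/g)+O(1)$ states.

The condition $r<1$ needs no fine tuning. For every $\lambda\ne0$, the band mass diverges at two momenta $\pm k_*$ where one valley splits into two, so $r<1$ on intervals around them. For $\lambda=w/2$ one finds $k_*\approx1.0$. These states stay within $O(\Eb)$ of the upper band and do not cross the gap. They are weakly bound, so only the first few are realistic targets for spectroscopy.

Finally, we turn to steep traps, with $U_S=0$. Let $\gamma\ge\gamma_1$ for any fixed $\gamma_1>0$, with no upper bound. At depths $\ell=R-|x_j|$ beyond a fixed number of rows,
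\begin{equation}\label{steep}
W_j=-\frac{DR^2}{(R^2-x_j^2)^2}+O\!\left(\frac{w}{\ell^3}\right),
\end{equation}
with constants that depend only on $\gamma_1/w$. The residual potential is thus independent of the slope. Once $R$ exceeds a $\gamma$-independent size, the modes in any given closed interval inside the bulk gap decay exponentially into the cloud. Each edge carries a net number $|\mathcal C|$ of chiral branches, up to splittings that are exponentially small in $R$. The gap need not be larger than $\gamma$.

In summary, we have obtained a counting law for the edge states of a trapped polar condensate that resolves individual levels where they leave the bulk band. The boundary layer enters in two ways: it gives the chiral states a universal reflection phase, and it binds additional states below a heavy band. The results hold within Bogoliubov theory for a strip. They do not cover the thresholds located at the trap center when $g\ne0$, and we have not established a rate for the $o(\gamma)$ error. A trap that is harmonic in both directions remains an open problem.

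\section*{Supplemental material}
\appendix

Below, $C$ and $c$ are positive constants independent of $\gamma$, and $\langle y\rangle=\sqrt{1+y^2}$. Except in the last section, $\gamma\to0$, so that $\xi^{-2}\sim\Eb$ and $R^{-1}\sim\gamma\sim\Eb^{3/2}$.

\section{Screening across the boundary layer}

Here we prove Eq.~(\ref{screen}). We use the following properties of $\nu$, which are Proposition 2.1 and Lemma 2.2 of Ref.~\cite{gp} after rescaling. It is positive and decreasing, and it decays like an Airy function as $y\to+\infty$. As $y\to-\infty$,
\[
\nu=|y|^{1/2}\big[1-\tfrac18|y|^{-3}+O(y^{-6})\big],
\]
and the expansion may be differentiated. Moreover, $y+3\nu^2\ge c\langle y\rangle$.

Write $(Lf)_j=w\sum_{j'\sim j}(f_{j'}-f_j)$ and $\mathcal R[f]=-Lf+(f^2-b)f$, so that $\mathcal R[u]=0$. The ground state $u$ decays at least exponentially. If $f>0$, $\mathcal R[f]\ge0$ and $u/f\to0$ at infinity, then $u\le f$. Indeed, at a maximum of $u/f$ we have $Lu/u\le Lf/f$, hence $u^2\le f^2$ there. In the same way, $f\le u$ if $f\ge0$ has finite support and $\mathcal R[f]\le0$ on it. In particular, $u^2\le\mu$.

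The neighbors of an $A$ site have offsets $\frac13,\frac13,-\frac23$, and those of a $B$ site have the opposite offsets. With $\tau=\pm1$ on the two sublattices, a smooth function therefore satisfies
\begin{align*}
Lf&=Df''-\tfrac{w}{27}\tau f'''+O(f''''),\\
L(\tau f)&=-6w\tau f+O(f'').
\end{align*}
Let $v(x)=\Eb^{1/2}\nu(Y)$ with $Y=-b(x)/\Eb$. Using $Y'^2=(1+\Eb Y/\mu)/\xi^2$ and $Y''=1/(R\xi)$, we find
\[
-Dv''+(v^2-b)v=-\frac{\Eb^{5/2}}{\mu}\Big(Y\nu''+\frac{\nu'}{2}\Big).
\]
The third derivative of $v$ is $O(\Eb^2\langle Y\rangle^{-3/2})$. The fourth and fifth are $O(\Eb^{5/2}\langle Y\rangle^{-3/2})$. The choice $v_1=v-\tau v'''/162$ cancels the staggered term and gives
\[
|\mathcal R[v_1]|\le C\Eb^{5/2}\langle Y\rangle^{-1/2}.
\]

Now take $\omega=M\Eb^{3/2}(Y_0^2+Y^2)^{-1/4}$, for which $|L\omega|\le C\Eb\omega/Y_0$. For a large fixed $Y_0$,
\[
(-L+3v_1^2-b)\,\omega\ge c\,\Eb\langle Y\rangle\,\omega .
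\]
For a large fixed $M$ this exceeds $2|\mathcal R[v_1]|$. The terms of $\mathcal R[v_1\pm\omega]$ that are nonlinear in $\omega$ are only $O(\Eb^2\omega)$. Hence $v_1+\omega$ and $\max(v_1-\omega,0)$ are upper and lower barriers, and $|u-v|\le C\Eb^{3/2}\langle Y\rangle^{-1/2}$. Since $u+v\le C\Eb^{1/2}\langle Y\rangle^{1/2}$, we obtain $|u^2-v^2|\le C\Eb^2$, which is Eq.~(\ref{screen}). In particular, $W\ge-C\Eb$.

\section{Separation of the bands and of the pairing term}

Let $n_-(\cdot)$ denote the number of negative eigenvalues of a Hermitian operator. It can only decrease when the operator increases. By the stability assumption, $h$ and $h+2\Delta$ are positive for small $\gamma$, so $\mathcal H>0$. The inverse spin-wave energies are the positive eigenvalues of the compact operator $\mathcal H^{-1/2}\Sigma_z\mathcal H^{-1/2}$. Therefore
\[
N(E)=n_-(\mathcal H-E\Sigma_z).
\]
From now on we take $W=v^2-b$ and $\Delta=gv^2$, which changes $\mathcal H$ by $O(\gamma^{4/3})$ in norm.

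At fixed $k$, each band has an exponentially localized Wannier basis $|{\pm},X\rangle$ that diagonalizes the projected position operator \cite{kohn,kivelson}. In this basis $H_k$ acts as $\varepsilon_\pm(\hat\varphi)$, and $X\in\mathbb Z+\theta_k$ for the lower band.

The functions $F=W$ and $F=\Delta$ obey $|F'|\le C\gamma\langle x/R\rangle$ and $|F''|\le C\gamma^{4/3}$. In a Wannier matrix element, expand
\[
F(x)=F(X)+F'(X)(x-X)+O\big(\gamma^{4/3}(x-X)^2\big).
\]
The linear term vanishes within a band. The remainder has exponentially decaying matrix elements, and hence norm $O(\gamma^{4/3})$. The linear term between the bands is bounded, as a quadratic form, by
\begin{align*}
C\gamma\|\psi_+\|\,\|\langle X/R\rangle\psi_-\|
\le{}& C\gamma^{5/6}\|\psi_+\|^2\\
&+C\gamma^{7/6}\|\langle X/R\rangle\psi_-\|^2 .
\end{align*}
Thus $\mathcal H$ lies between two operators that are diagonal in the band index. Each block has the form (\ref{BdG}) with $h=\varepsilon_\pm(\hat\varphi)+W(X)$ and $\Delta(X)$, apart from a shift of $b$.

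In the upper band the shift is $\pm C\gamma^{5/6}=o(\Eb)$. In the lower band it is $\pm C\gamma^{7/6}(1+X^2/R^2)$. This leaves $b$ a parabola and moves $R$ and $\bar x$ by $O(\gamma^{1/6})$. Neither shift affects the right-hand side of Eq.~(\ref{count}) under its hypotheses, so we absorb them into $b$, keeping $v$ fixed.

In either band the hole block $h+\Delta+E$ is positive. Eliminating it preserves $n_-$ and leaves
\[
h+\Delta-E-\Delta(h+\Delta+E)^{-1}\Delta .
\]
Inside the inverse, replace $\varepsilon_\pm(\hat\varphi)$ by a constant $\varepsilon_*$ equal to its maximum or minimum. This gives an upper or lower bound, respectively, of the scalar form
\begin{equation}\label{A}
\mathcal A=\varepsilon_\pm(\hat\varphi)-b(X)+Q(X)-E,
\end{equation}
where
\[
Q=v^2+\Delta-\Delta^2/\Lambda,\qquad \Lambda=\varepsilon_*+W+\Delta+E .
\]
Stability gives $\Lambda\ge|\Delta|+c$. Since $g\ge-\frac12$, it follows that $0\le Q\le(1+g)v^2$. We will also use the identity
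\begin{equation}\label{ident}
\varepsilon_*-b+Q-E=\frac{(\varepsilon_*+W)(\varepsilon_*+W+2\Delta)-E^2}{\Lambda}.
\end{equation}

It remains to show that, for both bounds, the two bands give the two terms of Eq.~(\ref{count}). It is enough to do so along a subsequence of an arbitrary sequence $\gamma\to0$, $E=E(\gamma)$. This also proves the uniformity in $E$.

\section{The reflection phase}

Let $f$ be the solution of Eq.~(\ref{layer}) that decays as $y\to-\infty$. We allow any continuous $q\ge0$ that decays rapidly as $y\to+\infty$ and satisfies $z-y-q\ge c$ for large negative $y$. Following the variable-phase method \cite{calogero}, write
\[
\binom{f}{\partial_\zeta f}=\varrho\cos\vartheta\binom{\Ai}{\Ai'}+\varrho\sin\vartheta\binom{\Bi}{\Bi'} .
\]
The Airy Wronskian equals $1/\pi$, so
\begin{equation}\label{var}
\frac{d\vartheta}{dy}=\frac{\pi q(y)}{r^{2/3}}\big[\cos\vartheta\,\Ai(\zeta)+\sin\vartheta\,\Bi(\zeta)\big]^2 .
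\end{equation}
As long as $y+q<z$ everywhere to the left, $f$ is positive and increasing. There we have $-\Ai/\Bi\le\tan\vartheta\le|\Ai'/\Bi'|$. We may thus choose $\vartheta(-\infty)=0$, and then $\Theta=\vartheta(+\infty)\ge0$. The phase is continuous in $z$ and under the deformation $q\to tq$, $0\le t\le1$.

Suppose also that $y+q\le\max(y,0)+C$, and fix a large $y_1$. For large $z$, the bound on $\tan\vartheta$ holds up to $y=z-y_1$, where it is exponentially small in $y_1$. By Eq.~(\ref{var}), the remaining increase of $\vartheta$ is at most $C(y_1)\int_{z-y_1}^\infty q\,dy$. Letting $z\to\infty$ and then $y_1\to\infty$ shows that $\Theta\to0$.

\section{Quantization of the lower band}

Consider the operator (\ref{A}) for the lower band, with an even function $Q$, and put $y=(|X|-R)/\xi$. Write $\mathcal A=-(T+m)$, where
\[
T=\varepsilon_v-\varepsilon_-(\hat\varphi)\ge0,\qquad m=E-\varepsilon_v+b-Q .
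\]
Let $\mu$ stay in a compact subset of $(0,\infty)$, and assume the following.
\begin{enumerate}
\item[(i)] $z$ has a finite limit, and $Q/\Eb\to q(y)\ge0$ locally uniformly.
\item[(ii)] $|Q|+\xi|Q'|\le C_\eta\Eb e^{-\eta y}$ for every $\eta>0$.
\item[(iii)] $m\ge c\Eb$ for $y\le-y_0$, with $y_0$ fixed.
\end{enumerate}
We claim that if $\Xc$, computed with this $q$, stays a fixed distance from all $|X|$, then for small $\gamma$
\begin{equation}\label{claim}
n_-(\mathcal A)=\#\{X:|X|<\Xc\}.
\end{equation}
We first show that $\mathcal A$ has no kernel, and then deform it to a diagonal operator.

\emph{Momentum representation.}
Suppose that $\mathcal A\psi=0$ with $\psi\ne0$ along a sequence. Set $J=Q\psi$ and $\hat\psi(\varphi)=\sum_Xe^{-i\varphi X}\psi(X)$. Then
\[
\hat\psi''+x(\varphi)^2\hat\psi=\frac2\kappa\hat J,\qquad
\hat\psi(\varphi+2\pi)=e^{-2\pi i\theta_k}\hat\psi(\varphi).
\]
Let $S=\int^\varphi x\,d\varphi'$ and $\chi_{R,L}=(R/x)^{1/2}e^{\mp iS}$. These two functions have Wronskian $2iR$ and solve the homogeneous equation up to an $O(1)$ change of $x^2$. Define amplitudes by $\hat\psi=\alpha_R\chi_R+\alpha_L\chi_L$ and $\hat\psi'=\alpha_R\chi_R'+\alpha_L\chi_L'$.

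Work on one period $[\varphi_0,\varphi_0+2\pi]$, where $\varphi_0$ is not a valley. Normalize $\psi$ so that the suprema and total variations of $\alpha_R$ and $\alpha_L$ add up to one. Variation of constants gives
\begin{equation}\label{voc}
\alpha_R'=\frac i\gamma\chi_L\hat J+O(\gamma),\quad
\alpha_L'=-\frac i\gamma\chi_R\hat J+O(\gamma).
\end{equation}
The boundary condition becomes
\begin{equation}\label{mono}
\alpha_{R,L}(\varphi_0+2\pi)=e^{2\pi i(\pm\bar x-\theta_k)}\alpha_{R,L}(\varphi_0).
\end{equation}

\emph{A priori bounds.}
Let $P$ be $\xi$ times the distance from $\varphi$ to the nearest valley. Then $x(\varphi)-|X|\ge\xi(cP^2-C\langle y\rangle)$. The set on which $x(\varphi)-|X|<\xi$ therefore has length at most $C\langle y\rangle^{1/2}/\xi$.

Its complement consists of a bounded number of intervals on which $x(\varphi)$ is monotone. On these, the phases $\varphi X\mp S$ in the inverse Fourier transform have derivatives of modulus at least $\xi$. One integration by parts gives
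\begin{equation}\label{point}
|\psi(X)|\le C\langle y\rangle^{1/2}/\xi .
\end{equation}

For a real weight $G(X)$, the equation $(T+m)\psi=0$ implies the Agmon identity \cite{agmon}
\begin{align}\label{agm}
&\langle G\psi,(T+m)G\psi\rangle\nonumber\\
&\quad=-\frac12\sum_{X,X'}T_{XX'}\big[G(X)-G(X')\big]^2\bar\psi(X)\psi(X').
\end{align}
The elements $T_{XX'}$ decay exponentially. For $G=e^{-\eta y}$, the right-hand side is thus at most $C\eta^2\Eb\|G\psi\|^2$. Choose $\eta$ small. Use (iii) for $y\le-y_0$, and use Eq.~(\ref{point}) with $|m|\le C\Eb\langle y\rangle^2$ elsewhere. The result is
\begin{equation}\label{decay}
\|e^{-\eta y}\psi\|^2\le C/\xi .
\end{equation}
Next take $G=Q$ in Eq.~(\ref{agm}). With (ii) and Eq.~(\ref{decay}), this gives $\|J\|^2\le C\Eb^2/\xi$ and $\langle J,TJ\rangle\le C\Eb^3/\xi$. Since $T\ge c\Eb P^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{tail}
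\int_{P>P_0}|\hat J|\,d\varphi\le C\gamma P_0^{-1/2}.
\end{equation}
By Eq.~(\ref{voc}), the amplitudes can change appreciably only near the valleys.

\emph{Passage through a valley.}
Fix a valley and the right edge. By Eq.~(\ref{point}), along a subsequence $\xi e^{-i\varphi_vX}\psi(X)$ converges weakly on compact sets of $y$ to a function $F(y)$. Define the limits at the left edge in the same way. Put $\varphi=\varphi_v+p/\xi$ and $\Gamma(p)=zp+rp^3/3$. Locally uniformly in $p$,
\[
S(\varphi)-S(\varphi_v)=pR/\xi+\Gamma(p)+o(1).
\]
Conditions (i) and (ii), with Eq.~(\ref{decay}), likewise give
\begin{equation}\label{Jhat}
\hat J/\Eb=e^{-ipR/\xi}\,\widehat{qF}(p)+e^{ipR/\xi}\,\mathcal J(p)+o(1).
\end{equation}
Here $\widehat{qF}=\int e^{-ipy}qF\,dy$, and $\mathcal J$ is the analogous transform for the left edge.

Because $R/\xi\to\infty$, the left-edge term oscillates in the equation for $\alpha_R$ and integrates to zero. The amplitudes are equicontinuous in $p$. Along a subsequence, $e^{-iS(\varphi_v)}\alpha_R$ therefore converges locally uniformly to a function $\alpha(p)$ with
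\[
\alpha'=ie^{i\Gamma}\,\widehat{qF}.
\]
Similarly, $\alpha_L\chi_L$ drops out of the weak limit of $e^{ipR/\xi}\hat\psi$. Hence $\hat F=\alpha e^{-i\Gamma}$.

These two relations give $(i\partial_p-z-rp^2)\hat F=-\widehat{qF}$, which is the Fourier transform of Eq.~(\ref{layer}). By Eq.~(\ref{decay}), $F$ is a multiple of the decaying solution $f$.

For $y\to+\infty$, the integral for $F$ is dominated by the stationary points $p=\pm\sqrt{(y-z)/r}$. They give
\[
F\propto|\zeta|^{-1/4}\big[\alpha(+\infty)e^{i\beta}+\alpha(-\infty)e^{-i\beta}+o(1)\big],
\]
where $\beta=\frac23|\zeta|^{3/2}-\frac\pi4$. Equation (\ref{phase}) is proportional to $|\zeta|^{-1/4}\cos(\beta+\Theta)$ in this limit. Therefore $\alpha(+\infty)=e^{2i\Theta}\alpha(-\infty)$.

\emph{Absence of a kernel.}
Combine all valleys using Eq.~(\ref{tail}), and let $P_0\to\infty$ after $\gamma\to0$. We obtain
\[
\alpha_{R,L}(\varphi_0+2\pi)=e^{\pm2in_v\Theta}\alpha_{R,L}(\varphi_0)+o(1),
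\]
where the left edge follows by reflection. Since $\Xc\mp\theta_k$ stay away from the integers, Eq.~(\ref{mono}) forces $\alpha_{R,L}(\varphi_0)\to0$. Then every limit $\alpha$, and hence every $F$, vanishes.

Equations (\ref{tail}) and (\ref{Jhat}) now give $\int|\hat J|\,d\varphi=o(\gamma)$. By Eq.~(\ref{voc}), the suprema and variations of both amplitudes tend to zero. This contradicts the normalization.

\emph{Deformation.}
Replace $Q$ by $tQ$ and lower $t$ from 1 to 0. At the same time, adjust $E$ so that $\bar x-n_v\Theta/\pi$ remains equal to $\Xc$, where $\Theta$ is the phase for $tq$ at the limiting $z$. The adjustment is $O(\gamma)$, so it does not change that limit. Conditions (i)--(iii) hold uniformly in $t$. The preceding argument applies to any convergent sequence of $t$, so no eigenvalue crosses zero when $\gamma$ is small.

At $t=0$ we have $\mathcal A=\frac\kappa2[X^2-x(\hat\varphi)^2]$ with $\bar x=\Xc$. Now deform $x(\varphi)$ linearly to its mean. Since $J=0$, Eqs.~(\ref{voc}) and (\ref{mono}) again exclude a kernel. The final operator $\frac\kappa2(X^2-\Xc^2)$ is diagonal, which proves Eq.~(\ref{claim}). This last step also proves Eq.~(\ref{claim}) for $Q=0$ at any energy in the window (\ref{window}).

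\emph{Application.}
If $z$ stays bounded, then $g\le0$. Both choices of $Q$ in Eq.~(\ref{A}) satisfy (i) and (ii) with $q=(1+g)\nu^2$. They satisfy (iii) because
\[
m/\Eb\ge z-Y-(1+g)\nu^2(Y)-o(1).
\]
As $Y\to-\infty$, the $Y$-dependent part tends to $+\infty$ for $g<0$. For $g=0$ it tends to zero, while $z\ge\delta$. This gives the first term of Eq.~(\ref{count}).

If $z\to\infty$, we compare with a larger cloud. Fix a large $z_1$ and set
\[
\tilde b=b+(z-z_1)\Eb,\qquad \tilde Q=\Eb\,\nu^2(-\tilde b/\Eb).
\]
Take $\varepsilon_*=\varepsilon_v$, which gives the upper bound in Eq.~(\ref{A}). For $g\le0$ we have $Q\le\tilde Q$, since $\nu$ is decreasing.

The same inequality holds for $g>0$. Choose a small fixed $b_0>0$. Where $b\ge-b_0$, the expression (\ref{ident}) is below $-c$ because $E\ge E_-+\delta$, whereas with $\tilde Q$ in place of $Q$ it is above $-C\Eb$. Where $b<-b_0$, the decay of $\nu$ gives $(1+g)v^2\le\tilde Q$.

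The operator containing $\tilde Q$ has the form (\ref{A}), with $\tilde b$ and the energy $\varepsilon_v+z_1\Eb$. Its orbit $x(\varphi)$ is unchanged. It satisfies (i)--(iii), with $z_1$ and $\nu^2$ rescaled by factors that are bounded above and below. Its phase therefore tends to zero as $z_1\to\infty$. For large $z_1$, Eq.~(\ref{claim}) gives it the same count as the operator with $Q=0$. Both of our bounds lie between these two operators, which completes the lower band.

\section{States bound below the upper band}

Consider Eq.~(\ref{A}) for the upper band. For $g<0$ and $E\le E_+-\delta$, the identity (\ref{ident}) with $\varepsilon_*=\varepsilon_c$ shows that $\mathcal A>0$. For $g\ge0$ we have $Q\ge v^2$, so $\mathcal A>0$ whenever $z'\to-\infty$. In both cases $n_-(\mathcal A)=0$, as Eq.~(\ref{count}) requires.

Suppose that $g\ge0$ and that $z'$ has a finite limit. The potential
\[
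\mathcal V=(Q-b)/\Eb-z'
\]
converges locally uniformly to $y+(1+g)\nu^2-z'$. Since $Q\ge(1+cg)v^2$, and $z'\le-\delta$ when $g=0$, we also have $\mathcal V\ge c$ outside a fixed range of $y$.

Take smooth, compactly supported functions $f$ spanning a maximal negative subspace of $\mathcal L-z'$. Place the trial states $e^{i\varphi_vX}f(y)$ at each valley and each edge. The form $\mathcal A/\Eb$ on these states converges to $2n_v$ copies of $\mathcal L-z'$. Hence $n_-(\mathcal A)\ge2n_v\mathcal N$.

Conversely, take a fixed number of orthonormal eigenvectors of $\mathcal A$ with negative eigenvalues. Their kinetic energy $\langle\varepsilon_+(\hat\varphi)-\varepsilon_c\rangle$ is $O(\Eb)$. Splitting momentum space among the valleys therefore gives envelopes that are bounded in $H^1(dy)$. Along a subsequence they converge locally uniformly near each edge.

Terms between different valleys vanish by oscillation. The kinetic energy, and the positive contribution of $\mathcal V$ at large $|y|$, can only drop in the limit. So $2n_v$ copies of $\mathcal L-z'$ are nonpositive on the span of the limits. No unit vector can have zero limit, since its energy would then be at least $c\Eb-o(\Eb)$. The dimension is thus preserved. As $z'$ is not in the spectrum of $\mathcal L$, we get $n_-(\mathcal A)\le2n_v\mathcal N$. This completes the proof of Eq.~(\ref{count}).

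To analyze $\mathcal L$, note that $y+\nu^2=\nu''/\nu$. Integration by parts gives
\[
\langle f,\mathcal Lf\rangle=\!\int\!\Big[(r-1)|f'|^2+\nu^2\big|(f/\nu)'\big|^2+g\nu^2|f|^2\Big]dy .
\]
Hence $\mathcal L\ge0$ for $r\ge1$.

For $r<1$ and $g=0$, set $t=-y$. The potential is $-1/(4t^2)+O(t^{-5})$ at large $t$. The zero-energy solution that decays outside the cloud thus behaves as $\sqrt t\sin(s\ln t+{\rm const})$, with $s^2=1/(4r)-\frac14$. It has infinitely many zeros, so $\mathcal L$ has infinitely many negative eigenvalues by Sturm's theorem.

At small negative energy $z_j$, the solution that decays inside the cloud is $\sqrt t\,K_{is}(t\sqrt{-z_j/r})$ for $t\gg1$. For $t\ll|z_j|^{-1/2}$ it is proportional to $\sqrt t\sin[s\ln(t\sqrt{-z_j})+{\rm const}]$. Matching the two phases gives
\[
\tfrac s2\ln(-z_j)=-\pi j+{\rm const}+o(1),
\]
which is Eq.~(\ref{tower}).

For small $g>0$, the extra term $g\nu^2\simeq gt$ ends the oscillations at $t\sim g^{-1/3}$. Before that point its total effect on the phase is bounded, since $\int_1^{g^{-1/3}}gt^2\,dt=O(1)$. The number of zeros is therefore $(s/\pi)\ln g^{-1/3}+O(1)$.

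\section{Band masses of the Kane--Mele strip}

Let $c_k=\cos(k/2)$ with $|k|\le\pi$, and let $t$ be the cosine of $\varphi$ measured from a suitable $k$-dependent origin. The bands are $\varepsilon_\pm=3w+q_Z\pm d$, with
\[
d^2=w^2(1+4c_k^2+4c_kt)+16\lambda^2(1-c_k^2)(t-c_k)^2 .
\]
This is convex in $t$, and its slope at $t=-1$ is $4B$, where
\[
B=w^2c_k-8\lambda^2(1-c_k)(1+c_k)^2 .
\]
For $B>0$ there is one valley, at $t=-1$, and
\[
r=\frac{3B}{w\,d_{\min}} .
\]
For $B<0$ there are two valleys, at $t_*=c_k-w^2c_k/[8\lambda^2(1-c_k^2)]$, and
\[
r=\frac{3|B|(1-t_*)}{w\,d_{\min}} .
\]
The ratio $c/[(1-c)(1+c)^2]$ increases from $0$ to $\infty$ on $0<c<1$. So $B$ vanishes at exactly one $k_*\in(0,\pi)$, and $r\to0$ there. For comparison, $r=3$ at $k=0$ and $r=24\lambda^2/w^2$ at $k=\pi$.

\section{Screening and edge states in steep traps}

Let $U_S=0$ and $\gamma\ge\gamma_1$. Equation (\ref{GP}) gives $W\ge-3w$. For an upper bound, put $b_+=\max(b,0)$, which has Lipschitz constant $\gamma$. Suppose that $u^2-b_+$ has a positive maximum $M$ at site $j$. Then $u_{j'}^2\le u_j^2+\frac23\gamma$ for each neighbor, so
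\[
M\le W_j\le w\gamma/u_j^2\le w\gamma/M .
\]
Inside the cloud we therefore have $-3w\le W\le\sqrt{w\gamma}$.

At depth $\ell$ we have $b\ge\gamma\ell/2$, so $u^2\ge\gamma\ell/4$ beyond a fixed depth. Write Eq.~(\ref{GP}) as
\[
W_j=w\sum_{j'\sim j}\big(\sqrt{1+t_{j'}}-1\big),\qquad
t_{j'}=\frac{\delta b+\delta W}{u_j^2},
\]
where $\delta b$ and $\delta W$ are differences along the bond. The bounds above give $t_{j'}=O(1/\ell)$, and hence $W=O(w/\ell)$.

The offsets of the neighbors add up to zero, so $\sum\delta b=-\kappa/3$, where $\kappa\le\gamma/\ell$. Substituting the bound on $W$ gives $W=O(w/\ell^2)$. Substituting once more, and using $\sum(\delta b)^2=\frac23b'^2+O(\gamma\kappa)$, gives
\[
W=-\frac{w\kappa}{6b}-\frac{wb'^2}{12b^2}+O\Big(\frac{w}{\ell^3}\Big).
\]
This is Eq.~(\ref{steep}).

Fix a closed interval $I$ inside the gap common to all $k$. Beyond a depth $\ell_1$ independent of $\gamma$ and $R$, $|W|$ is less than half the distance from $I$ to the bands. Let $W^{\rm in}$ be $W$ restricted to this inner region, and let $\Pi$ project onto that region. The Green function of $H_k+W^{\rm in}$ decays exponentially at energies in $I$ \cite{combes}. An eigenvector of $h$ obeys
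\[
(H_k+W^{\rm in}-E)\Pi\psi=[H_k,\Pi]\psi .
\]
The source lies at depth $\ell_1$ and is bounded independently of $\gamma$. So $\psi$ decays exponentially toward the center.

Define $h^R$ by setting $W=0$ for $x<0$, and define $h^L$ in the same way for the other side. Their eigenvectors in $I$ obey the same decay. Cutting eigenvectors off near $x=0$ then matches the spectrum of $h$ in $I$ with that of $h^R\oplus h^L$, up to $O(e^{-cR})$.

Finally, remove from $h^R$ the bonds that cross $x=0$. This perturbation has finite rank and is periodic in $k$, so it preserves the spectral flow through $I$. The right-hand piece is bounded below and has discrete spectrum. Its ordered eigenvalues are periodic in $k$ and carry no flow. The left-hand piece is the Haldane half-plane with an open boundary. By the bulk--boundary correspondence \cite{hatsugai,graf}, its flow has magnitude $|\mathcal C|$. The operator $h^L$ has the opposite flow.

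\end{document}
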